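\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\hmod}{{_H\mathcal{M}}}
\newcommand{\aydc}{\widehat{a\mathcal{YD}}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\uHom}{\underline{Hom}}
\newcommand{\old}{HC_{old}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hopf-cyclic cohomology and the Chern character of an arbitrary module algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapiro identified the Hopf-cyclic cohomology of a unital $H$-module algebra $A$ with an $Ext$ out of its categorified Chern character $ch(A)$, assuming that $A$ is a projective $H$-module and that the coefficients are stable. We prove a comparison theorem with neither assumption. For every unital $A$ and all mixed coefficients, this $Ext$ is the Hopf-cyclic cohomology of an explicit non-unital algebra $H\ot A$, while the Hopf-cyclic cohomology of $A$ itself is the corresponding $Ext$ relative to $H$. We characterize the coefficients for which the two agree on all algebras, and the algebras for which they agree on all coefficients. For finite dimensional $H$ over an algebraically closed field $k$, and $A=k$, the criterion is that the Cartan matrix of $H$ be invertible over $k$.
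\end{abstract}

\section{Introduction}

Our starting point is the comparison theorem of Shapiro \cite[Theorem 6.9]{chern}. He attaches to an algebra $A$ in the category $\hmod$ of modules over a Hopf algebra an object $ch(A)$ of $\aydc^{S^1}$, the category of mixed anti-Yetter-Drinfeld contramodules. He then shows that
\begin{equation}\label{eq:source}
\old^n(A,M)\simeq Ext^n_{\aydc^{S^1}}(ch(A),M),
\end{equation}
provided that $A$ is unital and \emph{projective} as an $H$-module, and that $M$ is \emph{stable}. The left side is the Hopf-cyclic cohomology of \cite{hkrs,contra}. Projectivity is a serious restriction: the ground field satisfies it only when $H$ is semisimple. For the remaining algebras the right side is adopted in \cite{chern} as a definition, and the two sides are not compared. For mixed $M$ and possibly non-unital $A$, the left side is extended in \cite{chern} by means of a tricomplex, and the relation of the latter to the $Ext$ is left open.

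Our main result, Theorem \ref{th:main}, removes both hypotheses. Let $A^\flat$ be $H\ot A$ with the diagonal action and the product
$$(z\ot a)(z'\ot a')=\epsilon(z')\,z\ot aa'.$$
Then for \emph{every} unital $A$ and \emph{every} mixed $M$, bounded or not,
\begin{equation}\label{eq:intro}
\old^n(A^\flat,M)\simeq Ext^n_{\aydc^{S^1}}(ch(A),M).
\end{equation}
There is a corresponding formula for non-unital $A$. Moreover, \eqref{eq:source} itself holds for all associative $A$ and all mixed $M$ if the $Ext$ is taken relative to $H$ (Theorem \ref{th:rel}). This gives a natural map $\kappa$ from the left side of \eqref{eq:source} to the right side. Under \eqref{eq:intro} it is the pullback along $\epsilon\ot Id:A^\flat\to A$.

We also determine the extent to which \eqref{eq:source} survives unmodified. For fixed $M$, the map $\kappa$ is an isomorphism for all $A$ exactly when $M$ is K-injective over $H$ (Theorem \ref{th:coeff}). For fixed unital $A$, it is an isomorphism for all $M$ exactly when the Hochschild complex of $A$ in $\aydc$ is homotopy equivalent to a complex of projectives (Theorem \ref{th:alg}). For commutative $A$ and cocommutative $H$ the latter forces $A$ to be projective. For $A=k$ and finite dimensional $H$ it is a condition on the Cartan matrix.

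Several ideas are borrowed. The resolution of a mixed object in Section \ref{sec:ext} is due to Kassel \cite{kassel} and is the one used in \cite{chern}. Mixed objects are the parachain complexes of Getzler and Jones \cite{gj}, and their construction without degeneracies is treated by Ponge \cite{ponge}. The algebra $A^\flat$ is a one-sided relative of the algebras $V\ot A\ot V$ with which Voigt \cite{voigt} stabilizes equivariant periodic cyclic homology; unlike his stabilization, ours needs no integral. The use of a bisimplicial module in Proposition \ref{prop:flat} is modelled on the treatment of crossed products in \cite{gj} and by Akbarpour and Khalkhali \cite{ak}. The link between integrals and the Cartan matrix is due to Lorenz \cite{lorenz}; see also \cite{lt}. The sequel \cite{mixed} to \cite{chern} compares mixed with stable coefficients, but does not extend \eqref{eq:source}, and we know of no other work that does.

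\textbf{Conventions}: The field $k$ is arbitrary and $H$ is a Hopf algebra over $k$ with invertible antipode $S$. We write $\Delta(x)=x^1\ot x^2$. An algebra is an associative algebra in $\hmod$, \emph{not} assumed to be unital. When it is called unital, its unit is $H$-invariant. Homomorphisms need not preserve units. Complexes are cohomological and may be unbounded.

\textbf{Outline}: Section \ref{sec:ch} recalls the setting and defines $ch(A)$ without using a unit. Section \ref{sec:ext} interprets the tricomplex as a relative $Ext$. Section \ref{sec:main} proves \eqref{eq:intro}, and Section \ref{sec:sharp} contains the criteria for $\kappa$ to be an isomorphism. In Section \ref{sec:appl} we apply these results to smash products and to Morita invariance.

\section{The Chern character without a unit}\label{sec:ch}

We begin with what is needed from \cite[Sections 5 and 6]{chern}. For $V\in\hmod$ let $Tr(V)=Hom_k(H,V)$, with the action
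$$(x\cdot\varphi)(g)=x^2\varphi(S(x^3)gx^1).$$
This is a monad on $\hmod$, with unit $v\mapsto\epsilon(-)v$ and product $\Phi\mapsto(g\mapsto\Phi(g^1)(g^2))$. Its modules $(M,\alpha:Tr(M)\to M)$ form the category $\aydc$ of anti-Yetter-Drinfeld contramodules. The monad is exact, so $\aydc$ is abelian and exactness is detected on vector spaces. The free functor $Tr:\hmod\to\aydc$ is exact and
\begin{equation}\label{eq:adj}
Hom_{\aydc}(Tr(V),M)=Hom_H(V,M).
\end{equation}

The identity functor of $\aydc$ has an automorphism $\varsigma_M(m)=\alpha(g\mapsto gm)$, and $M$ is \emph{stable} if $\varsigma_M=Id$. There are natural isomorphisms in $\aydc$:
$$\tau_{V,W}:Tr(V\ot W)\to Tr(W\ot V),\qquad(\tau_{V,W}\varphi)(g)=(1\ot g^2)\,\sigma(\varphi(g^1)),$$
where $\sigma$ is the flip. Under \eqref{eq:adj}, precomposition with $\tau_{V,W}$ sends $f\in Hom_H(W\ot V,M)$ to
\begin{equation}\label{eq:dual}
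v\ot w\mapsto\alpha(g\mapsto f(w\ot gv)).
\end{equation}
Directly from the formulas,
\begin{equation}\label{eq:tau}
\tau_{V',W\ot V}\,\tau_{V,V'\ot W}=\tau_{V\ot V',W},\qquad\tau_{k,W}=Id,\qquad\tau_{V,k}=\varsigma_{Tr(V)}.
\end{equation}

\begin{lemma}\label{lem:proj}
For any $V\in\hmod$ the module $H\ot V$ is free on the subspace $1\ot V$. If $P\in\hmod$ is projective, then so are $P\ot V$ and $Tr(P)$. The category $\aydc$ has enough projectives.
\end{lemma}

\begin{proof}
The map $x\ot v\mapsto x^1\ot x^2v$ from the free module on the space $V$ to $H\ot V$ is $H$-linear, with inverse $x\ot v\mapsto x^1\ot S(x^2)v$. The claim about $P\ot V$ follows by taking summands, and that about $Tr(P)$ follows from \eqref{eq:adj}. If $P\to M$ is a surjection of $H$-modules, then $Tr(P)\to Tr(M)\to M$ is surjective.
\end{proof}

A \emph{mixed} contramodule is a graded object of $\aydc$ with operators $d$ and $h$, of degrees $1$ and $-1$, such that
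$$d^2=h^2=0,\qquad dh+hd=1-\varsigma.$$
These form the category $\aydc^{S^1}$. A stable contramodule is a mixed one concentrated in degree $0$. A morphism of mixed objects is a \emph{quasi-isomorphism} if it is one for $d$. We call it a \emph{strong equivalence} if it is a homotopy equivalence of the underlying complexes in $\aydc$.

For an algebra $A$ put $C_n(A)=Tr(A^{\ot n+1})$. As $\tau$ moves the first factor to the end, we number the factors from the right: $a_n\ot\cdots\ot a_0$. Let $t=\tau_{A,A^{\ot n}}$. For $i<n$ let $d_i$ be induced by the product $a_{i+1}a_i$, and let $d_n=d_0t$. By \eqref{eq:tau} and naturality, the $d_i$ satisfy the face identities and
$$d_it=td_{i-1}\quad(1\le i\le n),\qquad t^{n+1}=\varsigma.$$
If $A$ is unital, inserting $1$ to the left of $a_i$ gives degeneracies, and $C_\bullet(A)$ is simplicial. On $C_n(A)$ set
$$\lambda=(-1)^nt,\qquad N=\sum_{i=0}^n\lambda^i,\qquad b=\sum_{i=0}^n(-1)^id_i,\qquad b'=\sum_{i=0}^{n-1}(-1)^id_i.$$
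Then $b^2=b'^2=0$ and
\begin{equation}\label{eq:rel}
b(1-\lambda)=(1-\lambda)b',\qquad b'N=Nb,\qquad N(1-\lambda)=(1-\lambda)N=1-\varsigma.
\end{equation}
The first two identities are \cite[Lemma 2.1.1]{loday}. They require only the relations between $t$ and the faces, and not $t^{n+1}=1$; see also \cite{ponge}. We write $C(A)$ for the Hochschild complex $(C_\bullet(A),b)$, with $C_n(A)$ in degree $-n$.

\begin{definition}
Let $ch(A)^{-n}=C_n(A)\oplus C_{n-1}(A)$, where $C_{-1}(A)=0$, with
$$d(v,w)=(bv+(1-\lambda)w,\,-b'w),\qquad h(v,w)=(0,Nv).$$
\end{definition}

By \eqref{eq:rel} this is a mixed contramodule, functorial in $A$. Let us check that for unital $A$ it agrees with the Chern character $(C(A),b,B)$ of \cite{chern}. Here $B=(1-\lambda)sN$, where $s$ is a contraction of $b'$, such as the one induced by $v\mapsto v\ot1$. One has $B^2=(1-\varsigma)(1-\lambda)s^2N$, so when $\varsigma\neq1$ the contraction should be chosen with $s^2=0$. This is achieved by replacing $s$ with $sb's$.

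\begin{lemma}\label{lem:unital}
Let $A$ be unital and let $s$ be a contraction of $b'$ in $\aydc$. The map $\pi(v,w)=v+(1-\lambda)sw$ is a homotopy equivalence of complexes $ch(A)\to C(A)$. If $s^2=0$, it is a strong equivalence $ch(A)\to(C(A),b,B)$.
\end{lemma}

\begin{proof}
We have $\pi d(v,w)=bv+(1-\lambda)(1-sb')w=bv+(1-\lambda)b'sw=b\pi(v,w)$. The inclusion $C(A)\to ch(A)$ is degreewise split with contractible quotient. So it is a homotopy equivalence, and $\pi$ is a left inverse to it. Finally, $\pi h(v,w)=Bv$ and $B\pi(v,w)=Bv+(1-\varsigma)(1-\lambda)s^2w$.
\end{proof}

Let $A^+=A\oplus k$ be $A$ with a unit adjoined.

\begin{lemma}\label{lem:plus}
For any algebra $A$, the map $ch(A)\oplus ch(k)\to ch(A^+)$ is a strong equivalence. The complex $C(k)$ is homotopy equivalent to $Tr(k)$.
\end{lemma}

\begin{proof}
The projection of $C(A^+)$ to its normalization $\overline C(A^+)$ is a homotopy equivalence, and $\overline C_n(A^+)=Tr(A^{\ot n}\ot A^+)$. Taking $A=0$ gives $\overline C(k)=Tr(k)$, which is the second claim. Now compose the projection with $\pi$, using the contraction $s$ induced by $v\mapsto v\ot1$. Since $\lambda sw$ is degenerate, the composite is $(v,w)\mapsto v+sw$. It maps $ch(A)$ isomorphically onto a complement of $\overline C(k)$ in $\overline C(A^+)$, and it maps $ch(k)$ to $\overline C(k)$ by a homotopy equivalence.
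\end{proof}

\section{The cyclic tricomplex as a relative $Ext$}\label{sec:ext}

For complexes $X$ and $M$ let $\uHom(X,M)$ be the usual product complex of graded maps, with differential $[d,-]$. If both are mixed, then $[h,-]$ squares to zero and anticommutes with $[d,-]$, because $\varsigma$ is natural. Following \cite{chern}, we form
$$CC(X,M)=\big(\uHom(X,M)[[y]],\ [d,-]-y[h,-]\big),\qquad deg(y)=2.$$

\begin{definition}
For an algebra $A$ and a mixed contramodule $M$, let
$$\old^n(A,M)=H^nCC(ch(A),M).$$
\end{definition}

By \eqref{eq:adj}, this complex consists of copies of $Hom_H(A^{\ot i+1},M^j)$, and its differential is assembled from $b$, $b'$, $1-\lambda$, $N$, $d_M$ and $h_M$. For bounded $M$ it is, up to Koszul signs, the total complex of the tricomplex of \cite[Section 6.2]{chern}. For stable $M$ it is Tsygan's double complex, so we recover the usual Hopf-cyclic cohomology.

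\begin{lemma}\label{lem:acyclic}
\begin{enumerate}
\item For mixed $X$ and $M$, the complex $CC(X,M)$ is acyclic if and only if $\uHom(X,M)$ is.
\item If $X$ is bounded above and each $Hom(X^j,M)$ is acyclic, then $\uHom(X,M)$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that the limit of a tower of surjections of acyclic complexes of vector spaces is acyclic \cite[Theorem 3.5.8]{weibel}. The ``if'' part of (1) follows by using the tower $CC(X,M)/y^m$. The converse follows from the exact sequence
$$0\to CC(X,M)[-2]\stackrel{y}{\to}CC(X,M)\to\uHom(X,M)\to0.$$
For (2), use the tower $\uHom(X^{\geq-m},M)$.
\end{proof}

The graded maps $F$ with $[h,F]=0$ form a subcomplex of $\uHom(X,M)$. These subcomplexes make $\aydc^{S^1}$ a dg-category with shifts and cones. Let $\Kc$ be its homotopy category. We consider two Verdier quotients
$$\Kc\to\Dc_H\to\Dc.$$
The \emph{derived category} $\Dc$ is the quotient by the acyclic objects. The \emph{relative derived category} $\Dc_H$ is the quotient by the objects that are contractible as complexes of $H$-modules. Strong equivalences are invertible in both. We put
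$$Ext^n(X,M)=Hom_\Dc(X,M[n]),\qquad Ext^n_{rel}(X,M)=Hom_{\Dc_H}(X,M[n]).$$
The former is the cohomology of the $RHom_{\aydc^{S^1}}$ of \cite{chern}.

\begin{proposition}\label{prop:res}
Let $X$ and $M$ be mixed, with $X$ bounded above. There are natural maps
$$H^nCC(X,M)\to Ext^n_{rel}(X,M)\to Ext^n(X,M).$$
The first is an isomorphism if every $X^j$ is of the form $Tr(V)$. The composite is an isomorphism if every $X^j$ is projective.
\end{proposition}

\begin{proof}
Let $E$ be the mixed complex of vector spaces with basis $e_j,e'_j$ for $j\geq0$, in degrees $-2j$ and $-2j-1$. Its operators are given by $he_j=e'_j$ and $de_{j+1}=e'_j$, and they kill all other basis vectors. The augmentation $E\to k$ is a homotopy equivalence of complexes. Give $E\ot X$ the total operators $d$ and $h$; each of its terms is a finite sum of terms of $X$. It is a mixed contramodule, and $E\ot X\to X$ is a strong equivalence.

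A graded map $F:E\ot X\to M$ with $[h,F]=0$ is freely determined by the maps $f_j=F(e_j\ot-)$, through
$$F(e'_j\ot-)=(-1)^{deg(F)}[h,f_j].$$
The components of $[d,F]$ are then $[d,f_j]-[h,f_{j-1}]$. Thus $F\mapsto\sum f_jy^j$ gives
$$Hom_\Kc(E\ot X,M[n])=H^nCC(X,M),$$
and the maps in the statement are induced by the quotient functors.

Suppose that the $X^j$ are of the form $Tr(V)$, and that $Z$ is a mixed object contractible over $H$. Then each $Hom(X^j,Z)$ is acyclic by \eqref{eq:adj}, so $CC(X,Z)$ is acyclic by Lemma \ref{lem:acyclic}. Hence $E\ot X$ is left orthogonal in $\Kc$ to all such $Z$, and morphisms out of it are the same in $\Kc$ and in $\Dc_H$. If the $X^j$ are projective, the same argument applies to all acyclic $Z$, and to $\Dc$.
\end{proof}

Applying this to $X=ch(A)$ and using Lemma \ref{lem:proj}, we obtain the following.

\begin{theorem}\label{th:rel}
For every algebra $A$ and every mixed contramodule $M$,
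$$\old^n(A,M)\simeq Ext^n_{rel}(ch(A),M).$$
The resulting natural map
$$\kappa_{A,M}:\old^\bullet(A,M)\to Ext^\bullet(ch(A),M)$$
is an isomorphism if $A$ is projective as an $H$-module.
\end{theorem}

The last assertion contains \eqref{eq:source} and extends it to mixed coefficients and non-unital algebras. It is the non-unital case that we need next.

\section{An unconditional comparison theorem}\label{sec:main}

\begin{definition}
For an algebra $A$, let $A^\flat=H\ot A$, with $H$ acting on the first factor by left multiplication and diagonally on the whole, and with the product
$$(z\ot a)(z'\ot a')=\epsilon(z')\,z\ot aa'.$$
Let $p=\epsilon\ot Id:A^\flat\to A$.
\end{definition}

The product is associative. It is $H$-linear since $\epsilon:H\to k$ is, and $p$ is a homomorphism of algebras. By Lemma \ref{lem:proj}, $A^\flat$ is a free $H$-module. If $A$ is unital then $1\ot1$ is a right unit of $A^\flat$, though in general it is neither a left unit nor invariant.

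\begin{proposition}\label{prop:flat}
If $A$ is unital, then $p$ induces quasi-isomorphisms $C(A^\flat)\to C(A)$ and $ch(A^\flat)\to ch(A)$.
\end{proposition}

\begin{proof}
It suffices to work with the underlying vector spaces. The map $v\mapsto v\ot(1\ot1)$ is a $k$-linear contraction of $((A^\flat)^{\ot\bullet+1},b')$, and it induces one after applying $Hom_k(H,-)$. So the $b'$-complexes of both $A^\flat$ and $A$ are acyclic, and only the first assertion needs proof.

For a vector space $W$, regarded as a trivial module, the spaces $Hom_k(H,A^{\ot m+1}\ot W)$ form a simplicial vector space in $m$. Its operators are given by the formulas for $C_\bullet(A)$ and leave $W$ untouched, so it is functorial in $W$. The spaces $H^{\ot q+1}$, with elements $z_q\ot\cdots\ot z_0$, form a simplicial vector space in $q$: the $i$th face applies $\epsilon$ to $z_i$, and the $i$th degeneracy applies $\Delta$ to it. We therefore have a bisimplicial vector space
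$$Y_{m,q}=Hom_k(H,A^{\ot m+1}\ot H^{\ot q+1}).$$

Reordering the tensor factors identifies $Y_{n,n}$ with $C_n(A^\flat)$. We claim that it also identifies the faces. For $i<n$, the face $d_i$ of $C_n(A^\flat)$ forms the product
$$(z_{i+1}\ot a_{i+1})(z_i\ot a_i)=\epsilon(z_i)\,z_{i+1}\ot a_{i+1}a_i,$$
which is the diagonal face. The face $d_n$, evaluated at $g\in H$, is obtained from $\varphi(g^1)$ by forming
$$(z_0\ot a_0)(g^2z_n\ot g^3a_n)=\epsilon(z_n)\,z_0\ot a_0(g^2a_n).$$
The action on $z_n$ has disappeared, and this is again the diagonal face.

The augmented complex $H^{\ot\bullet+1}\to k$ is contractible, by $v\mapsto v\ot1$. Hence $Y_{m,\bullet}\to C_m(A)$ is a resolution for each $m$. So the map from $Y$ to $C_\bullet(A)$, viewed as constant in $q$, is a quasi-isomorphism on total complexes. By the Eilenberg-Zilber theorem \cite[Theorem 8.5.1]{weibel} it is a quasi-isomorphism on diagonals. On diagonals it is the map induced by $p$.
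\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $M$ be any mixed anti-Yetter-Drinfeld contramodule.
\begin{enumerate}
\item For every unital algebra $A$ there is a natural isomorphism
$$Ext^n(ch(A),M)\simeq\old^n(A^\flat,M).$$
Under it, $\kappa_{A,M}$ is $p^*:\old^n(A,M)\to\old^n(A^\flat,M)$.
\item For every algebra $A$,
$$Ext^n(ch(A),M)\simeq ker\big(\old^n((A^+)^\flat,M)\to\old^n(k^\flat,M)\big),$$
where the map is induced by the unit $k\to A^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Naturality of $\kappa$ gives $\kappa_{A^\flat,M}\,p^*=p^*\,\kappa_{A,M}$. The map $\kappa_{A^\flat,M}$ is an isomorphism by Theorem \ref{th:rel}, as $A^\flat$ is free. The map $p^*$ on $Ext$ groups is an isomorphism by Proposition \ref{prop:flat}. This proves (1). Part (2) follows from (1) and Lemma \ref{lem:plus}.
\end{proof}

\begin{remark}
For $A=k$ and stable $M$, the Hochschild complex of $k^\flat$ with coefficients in $M$ is the bar complex $Hom_H(H^{\ot\bullet+1},M)$, which computes $Ext_H(k,M)$. Its cyclic structure is of the kind considered in \cite{js,kr}. By contrast, $\old(k,M)$ depends only on the invariants $M^H$.
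\end{remark}

\section{When is $\kappa$ an isomorphism?}\label{sec:sharp}

Let $X$ and $M$ be complexes in $\aydc$, or in $\hmod$, with $X$ bounded above. Choose a quasi-isomorphism $P\to X$ from a bounded above complex of projectives. We say that $X$ is \emph{adapted} to $M$ if $\uHom(X,M)\to\uHom(P,M)$ is a quasi-isomorphism.

Since $P$ is an additive functor of $X$ on the homotopy category, this property is independent of $P$, is invariant under homotopy equivalences, and passes to direct summands. By \eqref{eq:adj} and Lemma \ref{lem:proj}, $Tr(V)$ is adapted to $M$ if and only if $V$ is adapted to the underlying complex of $H$-modules.

\begin{lemma}\label{lem:adapted}
Let $A$ be unital and $M$ mixed. Then $\kappa_{A,M}$ is an isomorphism if and only if $C(A)$ is adapted to $M$. This holds if $A^{\ot n}$ is adapted to $M$ for all $n\geq1$. In particular it holds if $M$ is stable and $Ext^q_H(A^{\ot n},M)=0$ for all $q,n\geq1$.
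\end{lemma}

\begin{proof}
Let $Z$ be the cone of $ch(A^\flat)\to ch(A)$. By Theorem \ref{th:main}, $\kappa_{A,M}$ is an isomorphism if and only if $CC(Z,M)$ is acyclic. By Lemma \ref{lem:acyclic} this means that $\uHom(Z,M)$ is acyclic. Since $ch(A^\flat)$ is a projective resolution of the complex $ch(A)$, this says that $ch(A)$ is adapted to $M$. Now use Lemma \ref{lem:unital}.

For the second claim, take a Cartan-Eilenberg resolution of $C(A)$, and let $Z'$ be the cone of its augmentation. Then $Z'$ is the union of the subcomplexes $Z'_m$ formed by the columns over $C_0,\dots,C_m$. The inclusions are degreewise split, and $Z'_m/Z'_{m-1}$ is a shift of the augmented resolution of $C_m(A)$. By hypothesis $\uHom(Z'_m/Z'_{m-1},M)$ is acyclic. Hence so is $\uHom(Z',M)=\varprojlim\uHom(Z'_m,M)$.
\end{proof}

\subsection{Fixed coefficients}

Recall that a complex $I$ of $H$-modules is \emph{K-injective} if $\uHom(-,I)$ preserves acyclicity, and that every complex has a quasi-isomorphism to such an $I$ \cite{spalt}. A single module is K-injective exactly when it is injective.

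\begin{theorem}\label{th:coeff}
For a mixed contramodule $M$ the following are equivalent.
\begin{enumerate}
\item $\kappa_{A,M}$ is an isomorphism for every algebra $A$.
\item $\kappa_{A,M}$ is an isomorphism for every $A=V^+$, where $V\in\hmod$ has the zero product.
\item $M$ is K-injective as a complex of $H$-modules.
\end{enumerate}
In particular, a stable $M$ satisfies \eqref{eq:source}, by means of $\kappa$, for all unital algebras if and only if it is an injective $H$-module.
\end{theorem}

\begin{proof}
Assume (3). Every module is then adapted to $M$, so Lemma \ref{lem:adapted} gives (1) for unital algebras. In general $\kappa_{A,M}$ is a direct summand of $\kappa_{A^+,M}$ by Lemma \ref{lem:plus}. Clearly (1) implies (2).

Assume (2) and let $V\in\hmod$. By Lemmas \ref{lem:adapted}, \ref{lem:unital} and \ref{lem:plus}, the complex $ch(V)$ is adapted to $M$. As $b=b'=0$ for $V$, this complex has the cone of $1-\varsigma:Tr(V)\to Tr(V)$ as a direct summand. So that cone is adapted to $M$ as well.

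Let $P\to V$ be a projective resolution and let $Q$ be the cone of $Tr(P)\to Tr(V)$. The cone of $1-\varsigma$ on $Tr(P)$ resolves the cone of $1-\varsigma$ on $Tr(V)$. Thus what we have shown is that precomposition with $1-\varsigma_Q$ is a quasi-isomorphism of $\uHom(Q,M)$. By naturality it equals postcomposition with $1-\varsigma_M=dh+hd$, which is null-homotopic. Therefore $\uHom(Q,M)$ is acyclic, and $V$ is adapted to $M$.

Now choose a K-injective resolution $M\to I$ over $H$, with cone $L$. The maps $Hom_H(V,I)\to\uHom(P,I)\leftarrow\uHom(P,M)$ are quasi-isomorphisms. Since $V$ is adapted to $M$, it follows that $Hom_H(V,L)$ is acyclic, for every $V$. Taking for $V$ the cycles of $L^n$, we see that $L^{n-1}$ maps onto them by a split surjection. So $L$ is contractible and $M$ is homotopy equivalent to $I$.
\end{proof}

\subsection{Fixed algebra}

\begin{theorem}\label{th:alg}
Let $A$ be unital. Then $\kappa_{A,M}$ is an isomorphism for all mixed $M$ if and only if $C(A)$ is homotopy equivalent to a bounded above complex of projectives in $\aydc$.
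\end{theorem}

\begin{proof}
Such a complex is adapted to every $M$, so sufficiency follows from Lemma \ref{lem:adapted}. Conversely, take for $M$ the cone $Z$ of $ch(A^\flat)\to ch(A)$. As in the proof of that lemma, $\uHom(Z,Z)$ is acyclic, so $Z$ is contractible as a complex. Thus $C(A)$ is homotopy equivalent to $ch(A^\flat)$.
\end{proof}

In the next case the hypothesis of \cite{chern} is necessary, even if only stable coefficients are allowed.

\begin{corollary}
Let $H$ be cocommutative, and let $A$ be commutative and unital. Then $\kappa_{A,M}$ is an isomorphism for all stable $M$ if and only if $A$ is a projective $H$-module.
\end{corollary}

\begin{proof}
Sufficiency is in Theorem \ref{th:rel}. For necessity, note that by cocommutativity every $W\in\hmod$ is a stable contramodule with $\alpha(\varphi)=\varphi(1)$. By \eqref{eq:dual}, for any algebra $R$ we have $\uHom(C(R),W)=\uHom_H(C^0(R),W)$, where $C^0(R)$ is the ordinary Hochschild complex $R^{\ot\bullet+1}$. The proof of Proposition \ref{prop:flat}, with $Y_{m,q}=A^{\ot m+1}\ot H^{\ot q+1}$, shows that $C^0(A^\flat)\to C^0(A)$ is a projective resolution over $H$. So Lemma \ref{lem:adapted} implies that $C^0(A)$ is adapted to $W$. Since $A$ is commutative, $b$ vanishes on $A\ot A$, and $A$ is a direct summand of $C^0(A)$. Hence $Ext^1_H(A,W)=0$ for all $W$.
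\end{proof}

\begin{corollary}\label{cor:cartan}
Let $H$ be finite dimensional and $k$ algebraically closed. Then $\kappa_{k,M}$ is an isomorphism for all mixed $M$ if and only if the Cartan matrix of $H$ is invertible over $k$. If $S^2$ is inner, this happens if and only if $H$ is semisimple.
\end{corollary}

\begin{proof}
By Theorem \ref{th:alg} and Lemma \ref{lem:plus}, we must decide when $Tr(k)$ is projective in $\aydc$. Recall that projective and injective $H$-modules coincide.

We claim that $Tr(k)$ is projective if and only if the unit $k\to Tr(k)$, $1\mapsto\epsilon$, factors through a projective $H$-module. If it factors through $P$, then by \eqref{eq:adj} the identity of $Tr(k)$ factors through $Tr(P)$. Conversely, a projective $Tr(k)$ is a summand of $Tr(H)$. As an $H$-module, $Tr(H)$ is obtained from $H$ by coinduction along $\Delta$ followed by restriction along $\Delta^{op}$ \cite[Section 5]{chern}. Coinduction preserves injectives, and $H\ot H$ is free over $H$, so $Tr(H)$ is a projective $H$-module. This proves the claim.

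Let $\Lambda\in H$ be a nonzero left integral. The unit factors through a projective if and only if it extends along $k\simeq k\Lambda\subset H$, that is,
\begin{equation}\label{eq:norm}
\epsilon(g)=\varphi(S(\Lambda^2)g\Lambda^1)\quad\text{for some $\varphi\in H^*$ and all $g\in H$}.
\end{equation}
Radford's formula \cite{radford} states that $tr(f)=\mu(S(\Lambda^2)f(\Lambda^1))$ for all $f\in End_k(H)$, where $\mu\in H^*$ is the right integral with $\mu(\Lambda)=1$. Every $\varphi$ is of the form $\mu(-c)$ with $c\in H$. The right side of \eqref{eq:norm} is then the trace of $z\mapsto gzc$.

As a function of $c$, this trace vanishes on commutators and on the radical. Modulo these, $H$ is spanned by idempotents, and for an idempotent $c$ the trace is the character of $Hc$ evaluated at $g$. So \eqref{eq:norm} says that $\epsilon$ lies in the $k$-span of the characters of projective modules. By Lemma \ref{lem:proj} this span is a right ideal in the $k$-algebra spanned by all characters, whose unit is $\epsilon$. It therefore contains $\epsilon$ if and only if it is the whole algebra. The irreducible characters are linearly independent, so this means that the Cartan matrix is invertible over $k$.

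Finally, suppose that $S^2(x)=uxu^{-1}$. Then $S(x^2)ux^1=\epsilon(x)u$, so \eqref{eq:norm} at $g=u$ gives $\epsilon(u)=\epsilon(\Lambda)\varphi(u)$. Thus $\epsilon(\Lambda)\neq0$ and $H$ is semisimple by Maschke's theorem. The converse is clear.
\end{proof}

\begin{remark}
The singularity of the Cartan matrix of a non-semisimple $H$ with $S^2$ inner is known; see \cite{lorenz,eo}. We do not know whether the assumption on $S^2$ can be dropped.
\end{remark}

\section{Smash products and Morita invariance}\label{sec:appl}

\subsection{Smash products}

With the stable coefficients $Tr(k)=H^*$, Theorem \ref{th:main} yields the ordinary cyclic cohomology of $A\rtimes H$. The isomorphism in the proof is a variant of the one in \cite{ak}, where it leads to a spectral sequence. Here it identifies the cohomology with a single $Ext$.

\begin{corollary}
For every $H$ and every unital $A$,
$$HC^n(A\rtimes H)\simeq Ext^n(ch(A),Tr(k)).$$
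\end{corollary}

\begin{proof}
The space $Hom_H((A^\flat)^{\ot n+1},Tr(k))$ is dual to the quotient $Z_n$ of $(A^\flat)^{\ot n+1}\ot H$ by the relations $xv\ot g=v\ot S(x^2)gx^1$. By \eqref{eq:dual}, the cyclic operator on $Z_n$ is $v\ot w\ot g\mapsto w\ot g^1v\ot g^2$, where $v\in A^\flat$. Labelling the factors from the left for this proof, define $\Theta:Z_n\to(A\rtimes H)^{\ot n+1}$ by sending $(z_0\ot a_0)\ot\cdots\ot(z_n\ot a_n)\ot g$ to
$$S(z_0^2)a_0z_1^1\ot S(z_1^2)a_1z_2^1\ot\cdots\ot S(z_n^2)a_ngz_0^1.$$
In $A\rtimes H$ we have
$$S(x^1)(x^2\cdot a)x^3=\epsilon(x)a,\qquad S(x^1)(x^2\cdot a)=aS(x).$$
Apply the first identity in each of the first $n$ factors and the second in the last. This shows that $\Theta(xv\ot g)=\Theta(v\ot S(x^2)gx^1)$, so $\Theta$ is well defined. The first identity also shows that $\Theta$ takes the cyclic operator to the ordinary rotation. Since $z^1S(z^2)=\epsilon(z)1$, it respects the multiplication of adjacent factors.

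By Lemma \ref{lem:proj}, setting $z_0=1$ identifies $Z_n$ with $(A\rtimes H)^{\ot n+1}$, by means of $a_0z_1\ot\cdots\ot a_{n-1}z_n\ot a_ng$. Then $\Theta$ is the composite of the maps $az\ot r\mapsto az^1\ot S(z^2)r$, applied to adjacent factors starting from the right. Each of these is invertible, with inverse $az\ot r\mapsto az^1\ot z^2r$.

Thus $\old^n(A^\flat,Tr(k))$ is the cyclic cohomology of $A\rtimes H$, computed with the faces numbered from the right. This numbering amounts to passing to the opposite algebra, which does not change cyclic cohomology. Now apply Theorem \ref{th:main}.
\end{proof}

\subsection{Morita invariance}

In \cite[Section 2]{chern} the Chern character is expected to depend only on the category of $A$-modules in $\hmod$. We verify invariance under Morita equivalence in $\Dc$, and show that it fails in $\Dc_H$.

A \emph{full corner} of a unital algebra $R$ is a subalgebra $eRe$, where $e$ is an $H$-invariant idempotent with $ReR=R$. Two algebras related by an invertible Morita context in $\hmod$ are full corners of its linking algebra.

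\begin{proposition}\label{prop:morita}
If $A=eRe$ is a full corner of $R$, then $ch(A)\to ch(R)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We adapt the usual argument. As the $b'$-complexes are acyclic, it is enough to treat $C(A)\to C(R)$. For an $R$-bimodule $L$ in $\hmod$, let $C(R,L)$ be the complex $Tr(R^{\ot\bullet}\ot L)$, with faces defined as for $C(R)$ and with $L$ in position $0$. There is a natural map $\iota_L:C(A,eLe)\to C(R,L)$, and both sides are exact functors of $L$.

Suppose that $L=P\ot Q$, with $P$ a left module and $Q$ a right module. By \eqref{eq:tau} and naturality, the maps $\tau_{R^{\ot n}\ot P,Q}$ identify $C(R,L)$ with $Tr$ of the bar complex $Q\ot R^{\ot\bullet}\ot P$, and similarly for $A$. For $L=(Re\ot V)\ot eR$, with $V\in\hmod$, the map $\iota_L$ is therefore $Tr$ of
$$A\ot A^{\ot\bullet}\ot(A\ot V)\to eR\ot R^{\ot\bullet}\ot(Re\ot V).$$
Both complexes resolve $A\ot V$, since $eR$ is projective over $R$. So $\iota_L$ is a quasi-isomorphism for these $L$.

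By classical Morita theory, $Re$ is projective over $A$ and $Re\ot_AeR\simeq R$. Hence $Re\ot A^{\ot\bullet}\ot eR$ is a resolution of $R$ by bimodules of the above form. Comparing the two resulting double complexes shows that $\iota_R$ is a quasi-isomorphism.
\end{proof}

Let $H$ be finite dimensional and let $H^\vee$ be the dual of the regular module. Evaluation $H^\vee\ot H\to k$ makes $H\ot A\ot H^\vee$ a unital algebra, of the type used in \cite{voigt}. It provides a unital substitute for $A^\flat$.

\begin{corollary}
Let $H$ be finite dimensional and $M$ mixed.
\begin{enumerate}
\item For every unital $A$, we have $Ext^n(ch(A),M)\simeq\old^n(H\ot A\ot H^\vee,M)$.
\item The functor $\old^\bullet(-,M)$ takes all inclusions of full corners to isomorphisms if and only if $M$ is K-injective over $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $W=k\oplus H$ and $R=W\ot A\ot W^\vee$. As an ordinary algebra, $R$ is a matrix algebra over $A$. The projections of $W$ onto its two summands give invariant idempotents, whose corners $A$ and $A'=H\ot A\ot H^\vee$ are full. Since $A'$ is free over $H$, part (1) follows from Proposition \ref{prop:morita} and Theorem \ref{th:rel}.

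If $M$ is K-injective, then $\old$ agrees with $Ext$ by Theorem \ref{th:coeff}, and so it inverts full corners. Conversely, suppose that $\old(-,M)$ inverts full corners. Naturality of $\kappa$ along $A\to R\leftarrow A'$ shows that $\kappa_{A,M}$ is an isomorphism, because $\kappa_{A',M}$ is. This holds for all unital $A$, so Theorem \ref{th:coeff} applies.
\end{proof}

Thus equivariant Morita invariance of $\old$ (compare \cite{bivar}) requires an additional hypothesis, whereas $Ext(ch(-),M)$ is always Morita invariant.

\end{document}
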